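\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{\mathrm{La}}
\newcommand{\mb}{\binom{n}{\lfloor n/2\rfloor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Supersaturation for bounded posets in the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the supersaturation theorems for $k$-chains of Dove, Griggs, Kang, and Sereni (2014) and of Samotij (2019) to every poset $P$ with a least and a greatest element. Our result implies that, among the families of subsets of $[n]$ of any given size at least $C_P\mb$, those with the fewest copies of $P$ are exactly the centered ones. For large $n$, a local criterion decides between which numbers of middle rows the centered families are optimal; for the diamond, they are optimal from three rows on. For general posets the statement fails, by an arbitrarily large power of $n$. Our proofs reduce the problem to a weighted problem on a single interval.
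\end{abstract}

\section{Introduction}
Once the largest structure avoiding some configuration is known, one may count the configurations that are forced in larger structures. In a graph on $n$ vertices, Rademacher showed that $\lfloor n^2/4\rfloor+1$ edges force $\lfloor n/2\rfloor$ triangles. Lov\'asz and Simonovits~\cite{LoSi83} proved that $x$ extra edges force $x\lfloor n/2\rfloor$ triangles as long as $x<n/2$. This paper is about exact results of this kind for families of sets.

Let $\B_n$ be the Boolean lattice of all subsets of $[n]=\{1,\dots,n\}$. Its \emph{row $j$} consists of the sets of size $j$. We write $\B(n,r)$ for a union of $r$ middle rows (there are one or two such unions) and $\Sigma(n,r)$ for its size. Let $P$ be a finite poset with at least two elements. A \emph{copy} of $P$ in a family $F\subseteq 2^{[n]}$ is an order-preserving injection $\varphi\colon P\to F$. It is \emph{induced} if $\varphi(u)\subseteq\varphi(v)$ holds only when $u\le v$. We let $c(F)$ be the number of copies of $P$ in $F$, and $\La(n,P)$ the largest size of a family with none.

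For the $k$-element chain $\mathcal P_k$, the theorems of Sperner~\cite{Spe28} and Erd\H{o}s~\cite{Erd45} give $\La(n,\mathcal P_k)=\Sigma(n,k-1)$. Dove, Griggs, Kang, and Sereni~\cite{DGKS14}, and independently Das, Gan, and Sudakov~\cite{DGS15}, proved that $x+\Sigma(n,k-1)$ sets always contain at least
\begin{equation}\label{eq:dgks}
x\cdot\prod_{i=1}^{k-1}\left(\left\lfloor\frac{n+k}{2}\right\rfloor-i+1\right)
\end{equation}
copies of $\mathcal P_k$. This confirmed the first range of a conjecture of Kleitman~\cite{Kl68}, who had settled the case $k=2$: for every size, the sets nearest the middle should form the fewest $k$-chains. After further progress by Balogh and Wagner~\cite{BW18}, the conjecture was proved by Samotij~\cite{Sam19}. Rewording his definition, we call a family $F$ with $\Sigma(n,r)\le\abs F\le\Sigma(n,r+1)$ \emph{centered} if, on each maximal chain of $\B_n$, it agrees with some $\B(n,r)$ or some $\B(n,r+1)$. The basic example is $\B(n,r)$ together with any sets from the $(r+1)$th middle row.

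\begin{theorem}[Samotij (2019)]\label{thm:sam}
Let $k\ge2$. Among all families of subsets of $[n]$ of a given size, every centered family has the minimum number of copies of $\mathcal P_k$. If the minimum is positive, then no other family attains it.
\end{theorem}

Dove et al.\ also raised the counting problem for posets other than chains, and much less is known there. Patk\'os~\cite{Pat15} solved it for the butterfly at sizes just above the threshold. Bounds on the order of magnitude were found by Gerbner, Nagy, Patk\'os, and Vizer~\cite{GNPV21} for certain trees and diamonds, by Jiang, Longbrake, Spiro, and Yepremyan~\cite{JLSY24} for all trees, and by Ai, Liu, and Song~\cite{ALS26} for graded posets within a fixed set of rows. One obstacle is that $\La(n,P)$ is rarely known. Let $\D_k$ consist of a least element, a greatest element, and $k$ incomparable elements between them. Even for the \emph{diamond} $\D_2$, the ratio $\La(n,\D_2)/\mb$ has only been placed asymptotically between $2.147$ and $2.208$~\cite{Tom26,GMT18}.

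We show that the counting problem can be solved exactly without knowing $\La(n,P)$. Call $P$ \emph{bounded} if it has a least element $\hat0$ and a greatest element $\hat1$; chains, the posets $\D_k$, and all other lattices are examples. Let $w(d)$ be the number of copies of $P$ in $\B_d$ that send $\hat0$ to $\varnothing$ and $\hat1$ to $[d]$, and put
\[
\Delta(n,r)=\sum_{d=1}^{r}\binom{\lceil (n+r)/2\rceil}{d}\,w(d).
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
For every bounded poset $P$ there is an $r_0$ such that, whenever $r_0\le r\le n$, every family $F$ of subsets of $[n]$ with $\abs F=x+\Sigma(n,r)$ satisfies
\begin{equation}\label{eq:main}
c(F)\ge c(\B(n,r))+x\cdot\Delta(n,r).
\end{equation}
Equality holds if and only if $\Sigma(n,r)\le\abs F\le\Sigma(n,r+1)$ and $F$ is centered.
\end{theorem}

\noindent
Here $\Delta(n,r)$ is the number of copies created by adding to $\B(n,r)$ one set from the $(r+1)$th middle row. So Kleitman's conjecture holds for $P$, with the same extremal families as for chains, at all sizes from $r_0\mb$ up to $2^n$.

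Some condition on $r$ is needed. If a set of $\B(n,r+1)$ lies in more than $\Delta(n,r)$ copies, then deleting it leaves a family that violates~\eqref{eq:main}. For large $n$ this is the only obstruction.

\begin{theorem}\label{thm:crit}
Let $P$ be a bounded poset, let $n$ be sufficiently large in terms of $P$, and let $1\le r\le n$. Then~\eqref{eq:main} holds for all families $F$ if and only if, in each $\B(n,r+1)$, no set lies in more than $\Delta(n,r)$ copies of $P$.
\end{theorem}

\noindent
For $P=\mathcal P_k$ the condition holds for every $r$, and the case $r=k-1$ of~\eqref{eq:main} is the bound~\eqref{eq:dgks}. For the diamond, where $w(d)=(2^d-2)(2^d-3)$, we obtain the exact starting point.

\begin{corollary}\label{cor:diamond}
Let $n$ be sufficiently large. For every size $M\ge\Sigma(n,3)$, the families of size $M$ with the fewest diamonds are exactly the centered ones. For $M=\Sigma(n,3)-1$, no centered family is optimal.
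\end{corollary}

Even when the condition of Theorem~\ref{thm:crit} fails, an analogue of the Lov\'asz--Simonovits theorem can survive. The \emph{Lubell mass} of a family in $\B_d$ is the expected number of its members on a uniformly random maximal chain. Let $\Lambda$ be the supremum, over all $d$, of the Lubell mass of a family in $\B_d$ with no copy of $P$. Clearly $\Lambda\le\abs P-1$.

\begin{theorem}\label{thm:small}
Let $P$ be a bounded poset and $r$ an integer such that either $r>\Lambda$, or $r=\Lambda$ and $w(r-1)=0$. There is an $\varepsilon>0$ such that, for all large $n$, every family $F$ with $\abs F=x+\Sigma(n,r)$ satisfies~\eqref{eq:main} if $0\le x\le\varepsilon n$, and satisfies $c(F)\ge c(\B(n,r))+\varepsilon x\cdot\Delta(n,r)$ for all $x\ge0$.
\end{theorem}

\noindent
In the second case of the hypothesis, $P$ is uniformly L-bounded in the sense of Griggs and Li~\cite{GL15}, and $\Sigma(n,r)$ is the exact threshold $\La(n,P)$. This case includes $\D_k$ for $2^{r-1}-1\le k\le 2^r-\binom{r}{\lfloor r/2\rfloor}-1$~\cite{GLL12}. For these diamonds Theorem~\ref{thm:small} gives the order of magnitude conjectured in~\cite{GNPV21}, where a bound smaller by a factor of $\sqrt n$ was proved. The range $x=O(n)$ cannot be enlarged in general (see the Remarks).

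Theorems~\ref{thm:main} and~\ref{thm:small} also hold, with the same proofs, if only induced copies are counted throughout. The one extra ingredient is M\'eroueh's theorem~\cite{Mer18} that the families with no induced copy of $P$ have Lubell mass bounded in terms of $P$, so that $\Lambda$ is again finite.

One might hope that Theorem~\ref{thm:main} extends to every poset. It does not. Among connected posets, only the bounded ones have all large centered families optimal, and in general no centered family need be close to optimal.

\begin{theorem}\label{thm:neg}
\textup{(a)} Let $P$ be connected and not bounded. For every fixed $r\ge\abs P$ and all large $n$, some centered family of size $\Sigma(n,r)+2$ does not minimize $c$ among the families of that size.

\textup{(b)} For every $K>0$ there is a poset $P$ with a greatest element such that the following holds for all large $n$. For every centered family $F_0$ with $100\mb\le\abs{F_0}\le2^{n-1}$, there is a family $F$ of the same size with $c(F)<n^{-K}c(F_0)$.
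\end{theorem}

Like Noel, Scott, and Sudakov~\cite{NSS18} and Samotij, we average over a random maximal chain. A single chain does not see most copies of $P$, so we only condition on the first and last members of $F$ that it meets. This is the min-max partition of Griggs, Li, and Lu~\cite{GLL12}. It leaves a weighted problem on one interval, and we study the optimal solutions of that problem by local changes.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We begin with notation that is also used in the next two sections. Put $p=\abs P$, $N_j=\binom nj$, $\Delta_r=\Delta(n,r)$, $\beta=\lceil(n+r)/2\rceil$, and $\alpha=\beta-r$. Let $\R[a,b]$ be the union of the rows $a,\dots,b$. Then $\R[\alpha,\beta-1]$ is a $\B(n,r)$ and $\R[\alpha,\beta]$ is a $\B(n,r+1)$. Since $N_\beta$ is the $(r+1)$th largest row size, any numbers $g_j\in[0,1]$ satisfy
\begin{equation}\label{eq:bath}
\sum_j g_jN_j\le\Sigma(n,r)+N_\beta\Big(\sum_j g_j-r\Big).
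\end{equation}

A copy \emph{spans} the interval $[S,T]$ if it sends $\hat0$ to $S$ and $\hat1$ to $T$. We write $c_F(S,T)$ for the number of such copies in $F$. A copy remains a copy when its top set is enlarged or its bottom set is shrunk. Hence $w$ is nondecreasing, and $\Delta_r$ is nondecreasing in $r$, strictly so once it is positive. It follows that for chains Theorems~\ref{thm:main}, \ref{thm:crit}, and~\ref{thm:small} are consequences of Theorem~\ref{thm:sam}. We therefore assume that $P$ is not a chain, so that $p\ge4$.

Taking complements exchanges $P$ with its dual, and changes neither $w$ nor $\Lambda$. Also,
\[
c(\R[a,b])=\sum_{a\le i<j\le b}N_j\binom ji w(j-i)=c(\R[n-b,n-a]).
\]
All constants are chosen to work for both $P$ and its dual, so that we may argue by duality.

Let $Q=P\setminus\{\hat0,\hat1\}$, let $J\ge2$ be the number of up-sets of $Q$, and let $u_v\in\{1,\dots,J-1\}$ be the number of them that contain $v\in Q$. Suppose that $S\subseteq T$ and $\abs{T\setminus S}=d$. An order-preserving map $\varphi$ spanning $[S,T]$ is specified by choosing the up-set $\{v\in Q:z\in\varphi(v)\}$ for each $z\in T\setminus S$, so there are $J^d$ such maps. A random one is an induced copy with probability at least $1-p^2(1-1/J)^d$. Thus $w(d)\le J^d$ and $w(d)/J^d\to1$. Moreover, for $v\in Q$ the size $\abs{\varphi(v)\setminus S}$ is binomial with parameters $d$ and $u_v/J$, so it takes each value with probability $O((d+1)^{-1/2})$.

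\medskip
A \emph{configuration} is an interval $[A,B]$ of $\B_n$ together with a family $G\subseteq[A,B]$. It is \emph{proper} if $A,B\in G$ and \emph{full} if $G=[A,B]$. We always write $a=\abs A$, $b=\abs B$, and $d=b-a$. Let $g_j$ be the proportion of the $j$-sets of $[A,B]$ that lie in $G$, with $g_j=0$ for $j\notin[a,b]$, and put
\[
h_j=1-g_j,\qquad \mu=\sum_{j=a}^b g_j,\qquad t=\sum_{j=a}^b h_j=d+1-\mu .
\]
A proper configuration with $\mu>\Lambda$ contains a copy of $P$, and hence has $c_G(A,B)\ge1$.

Give each $j$-set of $[A,B]$ the weight $N_j/\binom d{j-a}$. Give a copy in $[A,B]$ whose ends have sizes $i<j$ the weight
\[
\frac{\text{number of nested pairs of sizes $i,j$ in $\B_n$}}{\text{number of nested pairs of sizes $i,j$ in $[A,B]$}}.
\]
Let $m(G)$ and $\tilde c(G)$ be the total weights of the sets and of the copies in $G$. When $[A,B]=\B_n$, these are $\abs G$ and $c(G)$. For a full configuration they are $\abs{\R[a,b]}$ and $c(\R[a,b])$. Assume that $\lambda=\Delta_r$ is positive, and define
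\[
\ell(G)=\tilde c(G)-\lambda m(G),\qquad \ell^*=c(\B(n,r))-\lambda\Sigma(n,r).
\]
The full configurations on the rows of a $\B(n,r)$ or a $\B(n,r+1)$ have $\ell=\ell^*$, and~\eqref{eq:main} says that $\ell(F)\ge\ell^*$.

If $\C$ is a uniformly random maximal chain of $[A,B]$, then
\[
\ell(G)=\E\Bigg[\sum_{\substack{S,T\in \C\cap G\\ S\subsetneq T}}N_{\abs T}\binom{\abs T}{\abs S}c_G(S,T)-\lambda\sum_{S\in\C\cap G}N_{\abs S}\Bigg].
\]
Given that the first and last members of $G$ on $\C$ are $A'$ and $B'$, the part of $\C$ between them is a uniformly random maximal chain of $[A',B']$. Therefore $\ell(G)$ is a convex combination of $0$ and the values of $\ell$ at the proper configurations $G\cap[A',B']$. The minimum of $\ell$ over all configurations is negative, so it is attained by a proper configuration. We call such a proper configuration \emph{extremal}.

For $H\in[A,B]$ and $v\in P$, let $\delta_v(H)$ be the total weight of the copies in $G\cup\{H\}$ that send $v$ to $H$, divided by the weight of $H$. Put $\delta(H)=\sum_v\delta_v(H)$. By adding or deleting $H$ we see that, in an extremal configuration,
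\begin{equation}\label{eq:local}
\delta(H)\le\lambda\ \text{ if }H\in G,\qquad \delta(H)\ge\lambda\ \text{ if }H\notin G .
\end{equation}
By symmetry, in a full configuration $\delta_v(H)$ is the number of copies in $\R[a,b]$ that send $v$ to $H$. In any configuration it is at most this number. If $S_i$ denotes a uniformly random $i$-set of $[A,H]$, then
\begin{equation}\label{eq:top}
\delta_{\hat1}(H)=\sum_{i=a}^{\abs H-1}\binom{\abs H}{i}\,\E\, c_{G\cup\{H\}}(S_i,H),\qquad\text{and}\qquad \delta(B)=\delta_{\hat1}(B).
\end{equation}

Next, let $\X$ be a set of copies in $\B_n$ that is invariant under permutations of $[n]$. The members of $\X$ that lie in $G$ have total weight at least
\begin{equation}\label{eq:union}
\sum_{\varphi\in\X}\Big(1-\sum_{v\in P}h_{\abs{\varphi(v)}}\Big).
\end{equation}
Indeed, we may assume that $\X$ is one orbit and that it lies in $\R[a,b]$. Its members inside $[A,B]$ have equal weights, which add up to $\abs\X$. For a random one of them, each $\varphi(v)$ is uniform in its row of $[A,B]$, and~\eqref{eq:union} is the union bound. Let $D_j$ be the number of copies in $\R[\alpha,\beta]$ through a given $j$-set, so that $D_\alpha\le D_\beta=\lambda$. Applying~\eqref{eq:union} to all copies in $\R[\alpha,\beta]$, we obtain
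\begin{equation}\label{eq:bonf}
\ell(G)\ge\ell^*+\sum_{j=\alpha}^{\beta}h_jN_j(\lambda-D_j)-\lambda\sum_{j\notin[\alpha,\beta]}g_jN_j .
\end{equation}

We need four lemmas. The first, an exchange argument in the manner of Kleitman~\cite{Kl68}, reduces the theorem to showing that extremal configurations are full.

\begin{lemma}\label{lem:full}
The rows of a full extremal configuration are those of a $\B(n,r)$ or a $\B(n,r+1)$.
\end{lemma}

\begin{proof}
By duality let $a+b\ge n$. Put $f(y)=\sum_{i=1}^d\binom yi w(i)$, so that $f(b)=\delta(B)\le\lambda$. Suppose that $a+b\ge n+2$. Then $N_{a-1}>N_b$ and $f(n-a+1)\le f(b)$, the latter strictly unless $f(b)=0$. Exchanging row $b$ for row $a-1$ therefore changes $\ell$ by
\[
N_b\big(\lambda-f(b)\big)-N_{a-1}\big(\lambda-f(n-a+1)\big)<0,
\]
a contradiction. So the rows are those of a $\B(n,d+1)$. Finally, passing from $\B(n,s)$ to $\B(n,s+1)$ changes $\ell$ by a positive multiple of $\Delta_s-\Delta_r$, which has the sign of $s-r$.
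\end{proof}

The second lemma says that in a long configuration with few missing sets, $\delta$ is largest at an end.

\begin{lemma}\label{lem:ends}
For every $K\ge1$ there is a $d_0=d_0(P,K)$ such that, in every proper configuration with $t\le K$ and $d\ge d_0$, every set $H$ strictly between $A$ and $B$ satisfies $\delta(H)\le\frac34\max\{\delta(A),\delta(B)\}$.
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $d\to\infty$, uniformly in $n$ and the configuration. For $a\le i\le b$ put $\xi_i=\binom bi J^{b-i}$, and let $X=\sum_i\xi_i$ and $Y=\sum_i g_i\xi_i$. We claim that for large $d$,
\begin{equation}\label{eq:xi}
Y\ge\frac X{K+1},\qquad \max_{i\ge a+\sqrt d}\xi_i=o(X),\qquad \sum_{i>b-d/4}\xi_i=o(X).
\end{equation}
The last statement holds because $\xi_{i-1}\ge2\xi_i$ whenever $b-i+1\le d/2$. For the others, note that the $\xi_i$ are proportional to binomial probabilities with parameters $b$ and $1/(J+1)$. If $a$ is at least the mode, then the $\xi_i$ are nonincreasing and $Y\ge\max\{\xi_a,X-K\xi_a\}$, which gives both statements. Otherwise the range $i\ge a$ has probability at least $1/2-o(1)$. Then every $\xi_i$ is $O(X/\sqrt b)$, and both statements follow again.

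Let $i\le b-d/4$. Choose a random $i$-set $S$ of $[A,B]$ and then a random order-preserving map $\varphi$ spanning $[S,B]$. For $v\in Q$, the set $\varphi(v)$ is uniform in its row of $[A,B]$ once its size is given, so it lies outside $G$ with probability $O(K/\sqrt d)$. Thus $\varphi$ is a copy in $G$ with probability at least $g_i-o(1)$. By~\eqref{eq:top} and~\eqref{eq:xi},
\[
\delta(B)\ge(1-o(1))Y,\qquad\text{and so}\qquad X=O_K(\delta(B)).
\]
Dually, $X'=\sum_{s=0}^d\binom{n-a}sJ^s$ is $O_K(\delta(A))$.

Now let $\abs H=j=a+y=b-z$, where $y,z\ge1$. Let $g_i'$ be the proportion of the $i$-sets of $[A,H]$ that lie in $G$. A random $i$-set of $[A,B]$ fails to be a subset of $H$ with probability at most $z(i-a)/d$. Hence $g_i'\le g_i+z/\sqrt d$ for $i<a+\sqrt d$. For the other $i$ we use $g_i'\le g_i+h_i$. By~\eqref{eq:top} and~\eqref{eq:xi},
\[
\delta_{\hat1}(H)\le2^{-z}\sum_{i=a}^{j-1}g_i'\xi_i\le2^{-z}\Big(Y+\frac{zX}{\sqrt d}+o(X)\Big)\le(2^{-z}+o(1))\,\delta(B).
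\]
Dually, $\delta_{\hat0}(H)\le(2^{-y}+o(1))\delta(A)$. Since $2^{-y}+2^{-z}\le1/2+o(1)$, it remains to prove that $\delta_v(H)=o(\max\{X,X'\})$ for each $v\in Q$.

Let $k=\max\{a,n-b\}$, write $k^{(s)}=k(k+1)\cdots(k+s-1)$, and put
\[
Z(y,u)=\sum_{s=0}^y\binom{k+y}su^s=\sum_{s=0}^y\frac{k^{(s)}}{s!}\,u^s(1+u)^{y-s}.
\]
The two sums agree by Pascal's rule and induction on $y$. We have $Z(d,J)=\max\{X,X'\}$. Write $u=u_v$. Counting the order-preserving maps into $\R[a,b]$ that send $v$ to $H$ gives $\delta_v(H)\le Z(y,u)Z(z,J-u)$. Since $1+u$ and $1+J-u$ are at most $J$, and $k^{(s)}k^{(s')}\le k^{(s+s')}$, this product is at most
\[
\sum_{f=0}^d\frac{k^{(f)}}{f!}\,J^{d-f}\sum_{\substack{s+s'=f\\ s\le y,\ s'\le z}}\binom fs u^s(J-u)^{s'} .
\]
The inner sum has at most $d-f+1$ terms, each $O(J^f/\sqrt{f+1})$. So the $f$th term above, divided by the $f$th term of the second expression for $Z(d,J)$, is
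\[
O\left(\frac{d-f+1}{\sqrt{f+1}}\Big(\frac J{J+1}\Big)^{d-f}\right)=O(d^{-1/2}),
\]
as needed.
\end{proof}

The remaining two lemmas bound the length of a configuration.

\begin{lemma}\label{lem:holes}
There is a constant $C_0\ge1$ such that every proper configuration with $c_G(A,B)\ge1$ has $c_G(A,B)\ge C_0^{-(t+1)}J^d$.
\end{lemma}

\begin{proof}
Call a row $j\in[a,b]$ \emph{bad} if $h_j>1/(2p)$. Let $s$ be $p$ times the number of bad rows, so that $s\le2p^2t$. Fix $d_1$ such that $w(f)\ge J^f/2$ for all $f\ge d_1$. If $d-s<d_1$, then $c_G(A,B)\ge1\ge J^{d-s-d_1}$ and we are done.

Otherwise fix distinct points $z_1,\dots,z_s$ of $B\setminus A$, and take any copy spanning $[A,B\setminus\{z_1,\dots,z_s\}]$. Replace its top set by $B$, and add $z_1,\dots,z_i$ to the image of each element of $Q$. For some $i\in\{0,\dots,s\}$ the result avoids all bad rows, since an element of $Q$ and a bad row together exclude at most one value of $i$. Different copies give different results. So at least $w(d-s)$ copies span $[A,B]$ and avoid the bad rows. By symmetry and the union bound, at least half of all such copies lie in $G$. Hence $c_G(A,B)\ge J^{d-s}/4$.
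\end{proof}

\begin{lemma}\label{lem:short}
There is a constant $\kappa\in(0,1/36]$ such that the following holds for large $n$ and $\Lambda\le r\le\kappa n$. If a proper configuration satisfies
\[
\delta(A),\delta(B)\le\Delta_r,\qquad m(G)\ge\Sigma(n,r)-N_\beta/3,\qquad c_G(A,B)\ge1,
\]
then $d\le r$.
\end{lemma}

\begin{proof}
By duality let $a+b\ge n$. Put $\gamma=1/(30C_0^4)$, and call a set \emph{central} if its size is within $\gamma n$ of $n/2$. If $\kappa$ is small enough and $n$ is large, then at most $N_\beta/6$ sets are not central, and
\[
\Delta_r\le2\binom\beta rJ^r\le2^{\gamma n/2}.
\]
By~\eqref{eq:bath}, the expected number of central members of $G$ on $\C$ is at least $r-1/2$.

Suppose that $b\ge n/2+2\gamma n$. Let $S$ be the first central member of $G$ on $\C$, if there is one. Given $S$, the rest of $\C$ is a uniformly random maximal chain of $[S,B]$. If $c_G(S,B)=0$, then this chain meets $G$ in at most $\Lambda$ sets on average. One of them is $B$, so on average at most $r-1$ of them are central. Consequently, with probability at least $1/(2n+2)$, the set $S$ exists and $c_G(S,B)\ge1$. As $\binom b{\abs S}\ge2^{\gamma n}$, equation~\eqref{eq:top} gives $\delta(B)\ge2^{\gamma n}/(2n+2)>\Delta_r$, a contradiction. Hence $d\le2b-n<4\gamma n$.

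Now suppose that $d>r$. Then $b\ge(n+d)/2\ge\beta$ and $(b-d)/d\ge1/(10\gamma)$, so $\binom bd\ge\binom\beta r(10\gamma)^{-(d-r)}$. Also $\mu\ge r-1/2$, so $t+1\le4(d-r)$. By~\eqref{eq:top} and Lemma~\ref{lem:holes},
\[
\delta(B)\ge\binom bd c_G(A,B)\ge\binom\beta rJ^r(10\gamma C_0^4)^{-(d-r)}\ge3\binom\beta rJ^r>\Delta_r ,
\]
again a contradiction.
\end{proof}

To apply Lemma~\ref{lem:short}, let $r\le\kappa n$. For $s<r$, comparing the $d$th term of $\Delta_s$ with the $(d+1)$th term of $\Delta_{s+1}$ gives $\Delta_s\le(3r/n)\Delta_{s+1}$. Neighboring rows of $\B(n,r+1)$ differ in size by a factor of at most $2$. Hence
\[
c(\B(n,r))=\sum_{s<r}N_{\lceil(n+s)/2\rceil}\Delta_s\le\frac{12r}n\,N_\beta\Delta_r .
\]
An extremal configuration has $\ell(G)\le\ell^*$. With~\eqref{eq:bath}, this yields
\begin{equation}\label{eq:mass}
m(G)\ge\Sigma(n,r)-\frac{12r}nN_\beta\qquad\text{and}\qquad\mu\ge r-\frac{12r}n .
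\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$, and therefore $n$, be large, and consider an extremal configuration. We first show that $t=O(1)$ and $d\ge r-O(1)$. By duality let $a+b\ge n$.

If $r\le\kappa n$, then $\mu\ge r-1/3>\Lambda$ by~\eqref{eq:mass}. By~\eqref{eq:local} and Lemma~\ref{lem:short} we get $r-1\le d\le r$ and $t\le2$.

Now let $r>\kappa n$. We have $N_j\ge(1+\kappa)N_{j+1}$ for $j\ge n/2+\kappa n/4$, so the rows outside $[\alpha,\beta]$ have total size $O(N_\beta)$. Let $\alpha<j<\beta$. Lemma~\ref{lem:ends}, applied to a full configuration, gives $D_j\le3\lambda/4$. Since $\ell(G)\le\ell^*$, it follows from~\eqref{eq:bonf} that $h_jN_j=O(N_\beta)$. With $i=\min\{j-\alpha,\beta-j\}\le n/2$, we have
\[
N_j\ge N_{\beta-i}\ge(1+\kappa)^{\min\{i,\lfloor\kappa n/4\rfloor\}}N_\beta\ge(1+\kappa)^{\kappa i/3}N_\beta .
\]
So $\sum_{j=\alpha}^\beta h_j=O(1)$. Moreover, we can fix an integer constant $K$ with $(1+\kappa/4)^K\ge3$ such that $h_j\le1/(2p)$ for $\alpha+K\le j\le\beta-K$. In particular these rows lie in $[a,b]$, and $d\ge r-2K$.

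Suppose that $b\ge\beta+K$. Let $\X$ consist of the copies whose top set is in row $b$ and whose other sets are in $\R[\alpha+K,\beta-K]$. By~\eqref{eq:union}, $\delta(B)\ge\abs\X/(2N_b)$. To count the members of $\X$ with top set $B$, fix $T\subseteq B$ of size $\beta+K$. If $S\subseteq T$ and $r/4\le\abs{T\setminus S}\le r$, then all but an $o(1)$ fraction of the order-preserving maps spanning $[S,T]$ are copies with all sets other than $T$ in $\R[\alpha+K,\beta-K]$. Replacing $T$ by $B$, we find that
\[
\frac{\abs\X}{N_b}\ge(1-o(1))\sum_{r/4\le i\le r}\binom{\beta+K}iJ^i\ge(3-o(1))\sum_{r/4\le i\le r}\binom\beta iJ^i\ge(3-o(1))\lambda .
\]
Here we used that $\binom{\beta+K}i\ge(1+i/n)^K\binom\beta i$, and that $\binom\beta iJ^i$ at least doubles at each step while $i<r/2$. So $\delta(B)>\lambda$, contrary to~\eqref{eq:local}. Thus $b<\beta+K$ and $a\ge n-b\ge\alpha-K$, which gives $t=O(1)$.

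In both cases, Lemma~\ref{lem:ends} and~\eqref{eq:local} show that $\delta(H)\le3\lambda/4$ for every $H$ strictly between $A$ and $B$, and hence that $H\in G$. So every extremal configuration is full. By Lemma~\ref{lem:full} the minimum of $\ell$ is $\ell^*$, which proves~\eqref{eq:main}.

Equality holds for $F$ exactly when every maximal chain meets $F$ and every configuration in the convex combination for $\ell(F)$ is extremal. This means that $F$ agrees with a $\B(n,r)$ or a $\B(n,r+1)$ on each maximal chain, as required.
\end{proof}

\section{Proofs of Theorem~\ref{thm:crit} and Corollary~\ref{cor:diamond}}
Since $P$ is not a chain, the trivial bound on $\Lambda$ can be improved.

\begin{lemma}\label{lem:lubell}
We have $\Lambda\le p-3/2$.
\end{lemma}

\begin{proof}
In a linear extension $v_1,\dots,v_p$ of $P$, some $v_i$ and $v_{i+1}$ are incomparable, where $2\le i\le p-2$. Let $F$ contain no copy of $P$. If a random maximal chain meets $F$ in at least $p-2$ sets, let $S$ be the $(i-1)$th of them from below and $T$ the $(p-i-1)$th from above. Condition on the parts of the chain up to $S$ and from $T$ on. At most one member of $F$ lies strictly between $S$ and $T$, since two would complete a copy of $P$. The chain passes through it with probability at most $1/2$. So the chain meets $F$ in at most $p-2+1/2$ sets on average.
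\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
We saw in the introduction that the condition is necessary. Assume that it holds, and note that it is preserved by duality. By Theorem~\ref{thm:main} we may treat $r<r_0$ as fixed. We may also assume that $\lambda=\Delta_r>0$, as otherwise~\eqref{eq:main} is trivial. Then $\lambda=\Theta(n^r)$.

Counting incidences between sets and copies in $\B(n,r+1)$ gives $p\lambda N_\beta\le\lambda\Sigma(n,r+1)$. Since $\Sigma(n,r+1)=(r+1+o(1))N_\beta$, we get $r\ge p-1\ge3$. Consider an extremal configuration, with $a+b\ge n$. By~\eqref{eq:mass} and Lemma~\ref{lem:lubell} we have $\mu\ge r-o(1)>\Lambda$. By Lemma~\ref{lem:short}, then, $2\le d\le r$ and $t\le1+o(1)$. As $G$ has boundedly many rows, \eqref{eq:mass} also forces $b=(1/2+o(1))n$. So $N_j=(1+o(1))N_b$ for $a\le j\le b$.

Suppose that $\sigma=a+b-n-1$ is positive. Delete one fixed point of $A$ from every set of $[A,B]$. This gives a new configuration, in which the weight of a former $j$-set, and that of a copy whose ends had sizes $i<j$, are multiplied by
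\[
1+\frac{2j-n-1}{n-j+1}\qquad\text{and}\qquad1+\frac{i+j-n-1}{n-j+1},
\]
respectively. Put $\tau=2N_b/n$. The numbers $2j-n-1$ for $a\le j\le b$ add up to $(d+1)\sigma$, and those with $h_j>0$ are at most $\sigma+d-2$. So $m(G)$ increases by at least
\[
\tau\big((d+1)\sigma-t(\sigma+d-2)-o(\sigma)\big)\ge(2-o(1))\tau\sigma .
\]
The copies spanning $[A,B]$ have total weight at most $N_b\delta(B)\le\lambda N_b$. The other copies have total weight $O(n^{r-1}N_b)=o(\lambda N_b)$. So $\tilde c(G)$ increases by at most $(1+o(1))\lambda\tau\sigma$. Thus $\ell$ decreases, a contradiction.

Hence $a+b\in\{n,n+1\}$, and $d\le r$ gives $[a,b]\subseteq[\alpha,\beta]$. Every $D_j$ is at most $\lambda$ by assumption, so~\eqref{eq:bonf} gives $\ell(G)\ge\ell^*$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diamond}]
The diamond is its own dual. If $D_j<\Delta_r$ for all $\alpha<j<\beta$, then the last step above also shows that every extremal configuration is full. The cases of equality in~\eqref{eq:main} are then as in Theorem~\ref{thm:main}. So we check this strict inequality for each fixed $r\ge3$.

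All but an $O(1/n)$ fraction of the diamonds in $\R[\alpha,\beta]$ have their ends in rows $\alpha$ and $\beta$. Hence, for fixed $r\ge2$ and $0<i<r$,
\[
D_{\alpha+i}=\left(\frac{2\binom ri}{2^r-2}+o(1)\right)\Delta_r .
\]
For $r\ge4$ the fraction is less than $1$, since $\binom ri\le\frac38 2^r$. For $r=3$, put $z=\beta-1$. If $\alpha<j<\beta$, then $j$ and $n-j$ are at most $z$, and a direct count gives
\[
\frac{D_j}2\le\binom z2+z^2+5z\binom z2<\binom{z+1}2+15\binom{z+1}3=\frac{\Delta_3}2 .
\]
Finally, for $r=2$ we have $D_{\alpha+1}=(2+o(1))\Delta_2$. Deleting a set from the middle row of $\B(n,3)$ therefore leaves fewer diamonds than a centered family of that size has.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}
As in~\cite{DGS15,Pat15}, we first show that a counterexample is close to $\B(n,r)$, and then count copies directly. We use two isoperimetric facts. First, any $s$ vertices of the hypercube graph span at most $\frac12 s\log_2s$ edges~\cite{Har76}. Second, in a finite connected vertex-transitive graph of diameter $D$, at least $\abs U/(2D)$ edges leave any set $U$ of at most half of the vertices~\cite{BaSz92}.

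\begin{proof}[Proof of Theorem~\ref{thm:small}]
Constants may now depend on $r$. As $\B_r$ has Lubell mass $r+1>\Lambda$, we have $w(r)\ge1$ and $\Delta_r=\Theta(n^r)$. Call row $j$ \emph{inner} if $n-\beta<j<\beta$, and \emph{outer} if $j<n-\beta$ or $j>\beta$. Let $y$ be the number of sets of $F$ in outer rows plus the number of sets in inner rows that are missing from $F$. In this proof put $\lambda=\frac13\binom{\lfloor n/2\rfloor}r$, so that $2\lambda<\Delta_r$. We claim that
\begin{equation}\label{eq:stab}
c(F)\ge c(\B(n,r))+\lambda x+\lambda y/n^2 .
\end{equation}
This contains the second assertion of the theorem.

Let $\lambda_j$ be $\lambda(1-n^{-2})$ on inner rows, $\lambda(1+n^{-2})$ on outer rows, and $\lambda$ on the other two rows. Redefine $\ell(G)=\tilde c(G)-\sum_j\lambda_jg_jN_j$. Then~\eqref{eq:stab} says that $\ell(F)\ge\ell(\B(n,r))$. As before, the minimum of $\ell$ is attained by a proper configuration. It satisfies~\eqref{eq:local} with $\lambda_{\abs H}$ in place of $\lambda$, and we may assume that $a+b\ge n$. Comparison with $\B(n,r)$ gives
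\begin{equation}\label{eq:compare}
\sum_j\lambda_jg_jN_j\ge\sum_{j=\alpha}^{\beta-1}\lambda_jN_j-c(\B(n,r)).
\end{equation}
Since $c(\B(n,r))=O(n^{r-1}N_\beta)$, we get $m(G)\ge\Sigma(n,r)-o(N_\beta)$ and $\mu\ge r-o(1)$.

Two rows of different sizes differ by a factor of at least $1+2/n$. So $\lambda_jN_j$ is greater than $\lambda N_\beta$ on inner rows and smaller on outer rows. If $\mu\le\Lambda$, then $r=\Lambda$ and $c(\B(n,r))=0$. In this case~\eqref{eq:compare} and $\mu\le r$ force $g_j=1$ on inner rows and $g_j=0$ on outer rows, so $G$ is full and $d=r-1$. If $\mu>\Lambda$, then $d\le r$ by Lemma~\ref{lem:short}, and $\binom bd\le\delta(B)\le2\lambda$ excludes $d=r$. So $d=r-1$, every $\delta(H)$ is $O(n^{r-1})$, and $G$ is again full.

If $a+b\ge n+2$, then the exchange of rows in Lemma~\ref{lem:full} still decreases $\ell$, because $N_{a-1}\ge(1+2/n)N_b$ and $f(n-a+1)\le f(b)=o(\lambda)$. So the rows of $G$ are those of a $\B(n,r)$, and~\eqref{eq:stab} follows.

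Now let $\varepsilon\le1/(12p)$, and suppose that $F$ violates~\eqref{eq:main} with $0\le x\le\varepsilon n$. By~\eqref{eq:stab}, $y=O(n^3)$. We show that $F$ differs from some $\B(n,r)$ in $n^{O(1)}$ sets. This is clear if $\alpha+\beta=n+1$, for then $\B(n,r)$ consists of the inner rows.

If $\alpha+\beta=n$, consider the bipartite inclusion graph between rows $\alpha$ and $\beta$. It is vertex-transitive, with degree $\binom\beta r$ and diameter at most $n+1$. Let $F_\alpha$ and $F_\beta$ be the parts of $F$ in these rows, so that $\abs{F_\alpha}+\abs{F_\beta}=N_\beta+O(n^3)$. If $e$ edges join $F_\alpha$ to $F_\beta$, then
\[
c(F)\ge c(\B(n,r))+(\abs{F_\alpha}+\abs{F_\beta}-N_\beta)\Delta_{r-1}+e\,w(r)-O(yn^r).
\]
So $e=n^{O(1)}$. By regularity, the number of edges with neither end in $F$ is also $n^{O(1)}$. These two kinds of edges are the ones leaving $U=F_\beta\cup\big(\binom{[n]}\alpha\setminus F_\alpha\big)$. Hence $U$ or its complement has size $n^{O(1)}$, which is what we wanted.

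By duality, we may write $F=(\R\setminus Y)\cup X$, where $\R=\R[\alpha,\beta-1]$, $Y\subseteq\R$, $X\cap\R=\varnothing$, and $\abs X=\abs Y+x=n^{O(1)}$. For $T\in X$ and $\alpha\le j<\beta$, let $f_j(T)$ be the proportion of the $j$-sets comparable with $T$ that lie in $Y$.

Suppose that $T$ lies above $\R$. Choose a random $\beta$-subset $T'$ of $T$, then a random one of the $\Delta_r$ copies in $\R\cup\{T'\}$ through $T'$, and replace $T'$ by $T$. No copy arises with probability greater than $1/\Delta_r$, and the copy meets $Y$ with probability at most $p\sum_jf_j(T)$. So at least $\Delta_r(1-p\sum_jf_j(T))$ copies in $(\R\setminus Y)\cup\{T\}$ use $T$. If $T$ lies below $\R$, the same bound follows by using row $\alpha-1$, since $n-\alpha+1\ge\beta$. Each set of $Y$ lies in $O(n^{r-1})$ copies in $\R$. Writing $\Phi=\sum_{T\in X}\sum_jf_j(T)$, we obtain
\[
c(F)\ge c(\B(n,r))+\Delta_r\big(x+\abs Y-O(\abs Y/n)-p\Phi\big).
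\]
It suffices to show that $\Phi\le\abs Y/(2p)$.

Each $T\in X$ is comparable with at least $n/3$ sets in each row of $\R$. So if $\abs Y\le x$, then $\Phi\le3\abs X\abs Y/n\le6\varepsilon\abs Y$, and we are done.

Otherwise $\abs X<2\abs Y$. Fix $j$, let $Y_0$ be the part of $Y$ in row $j$, and let $Y_{i+1}$ consist of the sets of size $j+i+1$ that have at least $\sqrt n$ subsets in $Y_i$. By induction and the edge bound for the hypercube,
\[
\sqrt n\,\abs{Y_{i+1}}\le O(\log n)\big(\abs{Y_i}+\abs{Y_{i+1}}\big),\qquad\text{so}\qquad\abs{Y_{i+1}}\le n^{-1/3}\abs{Y_i}.
\]
Thus $Y_{i_0}$ is empty for some $i_0=O(1)$. By induction on $i$, a set $T$ of size $j+i$ that is not in $Y_i$ has $f_j(T)\le3i/\sqrt n$. By averaging, every $T$ of size at least $j+i_0$ has $f_j(T)\le3i_0/\sqrt n$. So $f_j(T)=O(1/\sqrt n)$ for all but $2n^{-1/3}\abs Y$ sets $T$ above $\R$. The sets below $\R$ are treated dually. Hence $\Phi=o(\abs Y)$, as required.
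\end{proof}

\section{Proof of Theorem~\ref{thm:neg}}
For part (b) we use a construction of Ellis, Ivan, and Leader~\cite{EIL24}, which we recall. Assign to each point of $[n]$ a random vector of $\mathbb F_2^j$, and keep the $j$-sets whose vectors form a basis. For some assignment, the proportion of row $j$ that is kept is at least $\prod_{i\ge1}(1-2^{-i})>1/4$. A \emph{block} consists of these sets together with the whole of the rows $j\pm1$ and $j\pm2$. A copy of $\B_4$ in a block would fill an interval $[S,T]$ with $\abs S=j-2$ and $\abs T=j+2$. Modulo the span of $S$, the four points of $T\setminus S$ would then be pairwise independent vectors in $\mathbb F_2^2$, which is impossible. So a block contains no copy of $\B_4$.

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
(a) By duality, assume that $P$ has at least two maximal elements. Add two sets $T_1,T_2$ from row $\beta$ to $\R[\alpha,\beta-1]$. The resulting family is centered, and the number of copies that use at most one of $T_1,T_2$ does not depend on their choice. If $\abs{T_1\setminus T_2}>r\abs P$, then no copy uses both, as $P$ is connected. If $\abs{T_1\setminus T_2}=1$, then some copy does: send two maximal elements to $T_1$ and $T_2$, and the other elements to a chain of subsets of $T_1\cap T_2$. The second family is therefore not optimal.

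(b) Let $P'$ be obtained by stacking twenty copies of $\B_4$, identifying the greatest element of each with the least element of the next. Let $v$ be the least element of $P'$. Form $P$ by adding $k$ incomparable elements below $v$, where $k\ge3(K+201)$.

As $F_0$ is centered, we have $\R[a,b]\subseteq F_0\subseteq\R[a-1,b+1]$ for some $a,b$ with $a+b=n$. The bounds on $\abs{F_0}$ give $97\le b-a=O(\sqrt n)$. Put $s=b-80$ and $L_j=\sum_{i=a}^j\binom ji$. Every $s$-set is the bottom set of a copy of $P'$ in $\R[s,b]$. So for large $n$,
\[
c(F_0)\ge N_s(L_s-k)^k\ge N_sL_s^k/2 .
\]

Let $F$ consist of $\R[a,s-1]$ and twenty consecutive blocks on the rows $s,\dots,s+99$. These rows, and row $a-1$, all have size $(1+o(1))N_s$. Outside $\R[a,s-1]$, therefore, $F$ has at least $(85-o(1))N_s$ sets, while $F_0$ has at most $(83+o(1))N_s$. Delete sets from $F$ until $\abs F=\abs{F_0}$.

In a copy of $P$ in $F$, the image of $v$ lies below row $s$. Otherwise each of the twenty copies of $\B_4$ would end in a higher block than the one where it starts, and this requires twenty-one blocks. Suppose that the image of $v$ has size $s-i$, where $i\ge1$. There are at most $2^iN_s$ choices for it. Since $L_{j-1}\le\frac{j-a}jL_j\le n^{-1/3}L_j$ for $a<j\le s$, there are at most $(n^{-i/3}L_s)^k$ choices for the images of the $k$ minimal elements. The rest of the copy involves at most $i+99$ further points of $[n]$, so it can be chosen in at most $(2^{\abs{P'}}n+1)^{i+99}\le n^{200i}$ ways. Hence
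\[
c(F)\le N_sL_s^k\sum_{i\ge1}\big(2n^{200-k/3}\big)^i\le4n^{-K-1}N_sL_s^k<n^{-K}c(F_0),
\]
as required.
\end{proof}

\section*{Remarks}
The range $x=O(n)$ in Theorem~\ref{thm:small} is best possible for $P=\D_3$ and $r=3$. From $\R[\alpha,\beta-1]$ delete a set of size $\beta-1$, and add its $x+1=n-\beta+1$ supersets of size $\beta$. A copy of $\D_3$ in $\B_3$ uses $3/2$ sets of row $2$ on average. So the new family has $(x+1)\big(1-\frac3{2\beta}\big)\Delta_3$ copies, which is less than $x\Delta_3$ for large $n$.

For $\D_k$, fixed $r$ with $2^r-2\ge k$, and large $n$, the computation in Corollary~\ref{cor:diamond} shows that~\eqref{eq:main} holds for all $F$ if $k\binom r{\lfloor r/2\rfloor}<2^r-2$, and fails for some $F$ if $k\binom r{\lfloor r/2\rfloor}>2^r-2$. The change occurs at $r=(2/\pi+o(1))k^2$, although copies of $\D_k$ are forced from about $\log_2k$ rows on.

When the condition of Theorem~\ref{thm:crit} fails, Theorem~\ref{thm:small} determines the excess of the minimum over $c(\B(n,r))$ for $\varepsilon n<x<N_\beta$ only up to a constant factor, and it does not apply when $r<\Lambda$. We also do not know whether Theorem~\ref{thm:crit} holds for every $n$, as it does for chains.

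\end{document}
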